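\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumptions}{Assumptions}
\numberwithin{equation}{section}

\newcommand{\BB}{{\mathbb B}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\one}{{\bf 1}}

\title[Localization for transversally periodic potentials]{A short proof of localization for transversally periodic random potentials on binary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Froese, Lee, Sadel, Spitzer and Stolz proved that localization for a random radial potential on the binary tree survives a transversally periodic perturbation with small coupling $\kappa$. We give a short proof of this theorem and of the fractional moment estimate behind it. At real energies, the factor that each sphere contributes to the squared Green function is the derivative of a rational map of degree at most two. The resulting transfer operator on $L^2(\RR)$ is the sum of an operator of Kunz--Souillard type, which contracts in two steps, and a remainder of norm $O(\sqrt\kappa)$. The estimate holds for every exponent $s\in(0,1)$, uniformly in the energy and in the perturbation, with an explicit threshold for $\kappa$.
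\end{abstract}

\maketitle

\section{Introduction and statement of results}

This note concerns random Schr\"odinger operators on the rooted binary tree $\BB$. Their spectral type depends on how the potential is correlated within the spheres around the root. Independent values give absolutely continuous spectrum at weak disorder \cite{K,AW}. At the other extreme, a potential that is constant on each sphere, with independent and identically distributed values, leads to a direct sum of half-line Anderson models and hence to localization at every disorder. See \cite{DFS} for general results on radial models.

Transversally periodic potentials take two values on each sphere and lie between these cases. Froese, Hasler and Spitzer \cite{FHS1,FHS2} showed that they can produce absolutely continuous spectrum. Froese, Lee, Sadel, Spitzer and Stolz \cite{FLSSS} then proved that localization for a radial potential persists when a small or a large transversally periodic potential is added. Together with \cite{FHS2}, this gave a model with two Anderson transitions. Our aim is to give an elementary proof of their localization theorems.

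We first describe the model. Let $S_n$ be the set of vertices at distance $n$ from the root $0$, and let $P_n$ be the projection onto $\ell^2(S_n)$. Every vertex has two children, one of color $0$ and one of color $1$. With $\Delta$ the adjacency operator and $\kappa\ge0$, set
\begin{equation}\label{model}
H_\kappa=-\Delta+Q_r+\kappa Q_t\qquad\text{on }\ell^2(\BB).
\end{equation}
The radial potential $Q_r$ equals $r_n$ on $S_n$. The transversally periodic potential $Q_t$ vanishes at the root, and for $n\ge1$ it equals $p_{ni}$ at the vertices of $S_n$ of color $i$.

\begin{assumptions}\label{ass1}
The variables $r_0,r_1,\dots$ are independent, $r_0$ has density $\nu_0$, and all others have density $\nu$. Both densities are bounded and vanish outside some interval $[-K,K]$. The pairs $p_n=(p_{n0},p_{n1})$ lie in $[-1,1]^2$, and the sequence $(p_n)$ is independent of $Q_r$.
\end{assumptions}

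In \cite{FLSSS} the pairs $p_n$ are also independent and identically distributed. We do not need this for small $\kappa$. In particular, $Q_t$ may be deterministic.

\begin{theorem}\label{smallthm}
Under Assumptions~\ref{ass1} there is a $\kappa_0>0$, depending only on $\nu$, such that for each $\kappa\in[0,\kappa_0]$ the operator $H_\kappa$ almost surely has pure point spectrum.
\end{theorem}

As in \cite{FLSSS}, this follows from a fractional moment estimate in the sense of Aizenman and Molchanov \cite{AM}. We write $\CC^+$ for the open upper half-plane.

\begin{theorem}\label{mainthm}
Under Assumptions~\ref{ass1} there are $\kappa_0>0$ and $\ell>1$, depending only on $\nu$, with the following property. For every $s\in(0,1)$ there is a $C=C(s,\nu,\nu_0)<\infty$ such that
\begin{equation}\label{fm}
\sup_{z\in\CC^+}\EE\big[\|P_0(H_\kappa-z)^{-1}P_n\|^s\big]\le C\ell^{-sn}
\end{equation}
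for all $\kappa\in[0,\kappa_0]$ and $n\ge0$.
\end{theorem}

These statements contain Theorems~1.1 and~1.3 of \cite{FLSSS}, where the estimate is obtained locally in the energy and for a small exponent $s$. Values of $\kappa_0$ and $\ell$ are given in \eqref{constants}. For completeness we also prove the large coupling result \cite[Theorem~1.4]{FLSSS}.

\begin{assumptions}\label{ass2}
Assumptions~\ref{ass1} hold, the pairs $p_n$ are independent and identically distributed, and $p_{n0}$ and $p_{n1}$ have bounded densities $\sigma_0$ and $\sigma_1$.
\end{assumptions}

\begin{theorem}\label{largethm}
Under Assumptions~\ref{ass2} there is a $\kappa_1<\infty$ such that for each $\kappa\ge\kappa_1$ the operator $H_\kappa$ almost surely has pure point spectrum.
\end{theorem}

The paper is arranged as follows. Section~\ref{secpp} deduces Theorem~\ref{smallthm} from Theorem~\ref{mainthm}. Section~\ref{secred} bounds the fractional moment by the norm of a product of operators on $L^2(\RR)$. Section~\ref{seckey} contains the key estimate, that two consecutive factors contract, and Section~\ref{secend} completes the proofs. Apart from textbook analysis, the only result we quote is the Simon--Wolff criterion.

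The proof in \cite{FLSSS} iterates a transfer operator in the supremum norm. It constructs a bounding function for $\kappa=0$ and small $s$, using barycenters in the hyperbolic plane and a topological argument. Continuity and equicontinuity estimates then extend the bound to $\kappa>0$ and to complex energies.

We avoid these steps by working in $L^2(\RR)$. At real energy the weight in the transfer operator is exactly $\sqrt{\phi'}$, where
\[
\phi(w)=\frac1{a-w}+\frac1{b-w}
\]
and $a,b$ are the two values of $\kappa Q_t$ on a sphere. The branch of $\phi$ outside its poles therefore acts isometrically, whatever $a$ and $b$ are. Averaging over the radial potential reduces the norm of a concentrated function, and this branch turns a spread-out function into a concentrated one. So norm is lost in one of any two consecutive steps. The other branch lives on an interval of length at most $2\kappa$, and averaging makes it small in operator norm.

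The two-step contraction in $L^2$ is the idea of Kunz and Souillard \cite{KS}, who used it with the map $w\mapsto1/w$ to estimate eigenfunction correlators on the line. It was refined by Delyon, Kunz and Souillard \cite{DKS} and made quantitative by Simon \cite{Si}; see \cite{Da,DG} for later accounts. The new point here is that it applies to the two-to-one maps arising on the tree. From \cite{FLSSS} we take the route through the Simon--Wolff criterion, Lemma~\ref{forward}, the product formula \eqref{product} and the large coupling argument, all of which are proved again below. The passage from real to complex energies by subharmonicity is a known device, used for instance in \cite{ASFH}.

We do not address the open problems of \cite{FLSSS} on perturbations without transversal periodicity and on the resolvent between two arbitrary spheres.

\section{Proof of Theorem \ref{smallthm}}\label{secpp}

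From now on we write $H=H_\kappa$. We use the Simon--Wolff criterion \cite{SW} in the following form.

\begin{quote}
Let $B$ be bounded and self-adjoint, and let $\rho$ be the spectral measure of a unit vector $\varphi$. Suppose that $\int(\lambda-E)^{-2}\,d\rho(\lambda)<\infty$ for Lebesgue almost every $E\in\RR$. Then, for Lebesgue almost every $t\in\RR$, the spectral measure of $\varphi$ for $B+t|\varphi\rangle\langle\varphi|$ is pure point.
\end{quote}

The criterion is usually stated for cyclic $\varphi$. The form above follows by restricting to the cyclic subspace of $\varphi$.

\begin{lemma}\label{root}
Suppose that Assumptions~\ref{ass1} hold and that \eqref{fm} holds for all $n$, with some $s\in(0,1)$, $C<\infty$ and $\ell>1$. Then the spectral measure $\rho$ of $\delta_0$ for $H$ is almost surely pure point.
\end{lemma}

\begin{proof}
The Green function is symmetric, so
\begin{equation}\label{sym}
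\|P_0(H-z)^{-1}P_n\|=\|P_n(H-z)^{-1}\delta_0\|.
\end{equation}
For $z=E+i\epsilon$, the subadditivity of $t\mapsto t^{s/2}$ gives
\[
\EE\Big[\Big(\int\frac{d\rho(\lambda)}{(\lambda-E)^2+\epsilon^2}\Big)^{s/2}\Big]
=\EE\Big[\Big(\sum_{n\ge0}\|P_n(H-z)^{-1}\delta_0\|^2\Big)^{s/2}\Big]
\le C\sum_{n\ge0}\ell^{-sn}.
\]
Let $\epsilon\downarrow0$. By monotone convergence and Fubini's theorem, the hypothesis of the Simon--Wolff criterion holds almost surely for $H$ and $\delta_0$. Thus, for almost every choice of the potential off the root, it holds for at least one value of $r_0$. Hence $\rho$ is pure point for Lebesgue almost every value of $r_0$. This suffices, since $r_0$ has a density and is independent of the other variables.
\end{proof}

Let $\BB_x$ be the subtree formed by $x$ and its descendants, and let $H_x$ be the restriction of $H$ to $\ell^2(\BB_x)$. The next statement is \cite[Lemma~2.2(i)]{FLSSS}.

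\begin{lemma}\label{forward}
If the spectral measure of $\delta_x$ for $H_x$ is pure point for every $x\in\BB$, then $H$ has pure point spectrum.
\end{lemma}

\begin{proof}
Let $\Hh_x\subset\ell^2(\BB_x)$ be the continuous subspace of $H_x$, and let $x',x''$ be the children of $x$. By hypothesis, every vector in $\Hh_x$ vanishes at $x$. For $\psi\in\Hh_x$ this applies to both $\psi$ and $H_x\psi$, so $H_x\psi=(H_{x'}\oplus H_{x''})\psi$. The two operators therefore agree on the invariant subspace $\Hh_x$, and they give its vectors the same spectral measures. Hence $\Hh_x\subset\Hh_{x'}\oplus\Hh_{x''}$. Iterating, we obtain $\Hh_0\subset\bigoplus_{x\in S_n}\Hh_x$ for every $n$. So a vector in $\Hh_0$ vanishes on every sphere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{smallthm}]
Take $\kappa_0$ from Theorem~\ref{mainthm} and condition on $Q_t$. For $x\ne0$, the operator $H_x$ is again of the form \eqref{model} and satisfies Assumptions~\ref{ass1}, with a translate of $\nu$ in place of $\nu_0$. Since $\kappa_0$ does not depend on $\nu_0$, Theorem~\ref{mainthm} and Lemma~\ref{root} apply to each of the countably many operators $H_x$. Lemma~\ref{forward} finishes the proof.
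\end{proof}

\section{Reduction of Theorem \ref{mainthm} to a product of operators}\label{secred}

For $j\ge1$ let
\[
\phi_j(w)=\frac1{\kappa p_{j0}-w}+\frac1{\kappa p_{j1}-w},
\qquad\text{so that}\qquad
\phi_j'(w)=\sum_{i=0,1}\frac1{(\kappa p_{ji}-w)^2}.
\]
Given $N\ge1$ and an energy $z$, define $w_N,\dots,w_0$ by
\begin{equation}\label{recursion}
w_N=z-r_N,\qquad w_{j-1}=\phi_j(w_j)+z-r_{j-1}.
\end{equation}
Note that $w_j$ depends only on the $r_k$ with $k\ge j$ and the $p_k$ with $k>j$. For real $z=E$ and $0\le n\le N$, put
\begin{equation}\label{defX}
X_n^N(E)=\frac1{|w_0|}\prod_{j=1}^n\sqrt{\phi_j'(w_j)}.
\end{equation}
For fixed $E$, almost surely no denominator in \eqref{recursion} or \eqref{defX} vanishes, because each $r_j$ has a density.

\begin{lemma}\label{real}
For all $z\in\CC^+$, $s\in(0,1)$ and $n\ge0$,
\[
\EE\big[\|P_0(H-z)^{-1}P_n\|^s\big]\le\sup_{N>n}\,\sup_{E\in\RR}\,\EE\big[X_n^N(E)^s\big].
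\]
\end{lemma}

\begin{proof}
Fix the potential and $N>n$, and let $H^N$ be the restriction of $H$ to $S_0\cup\dots\cup S_N$. For $z\in\CC^+$ all the $w_j$ lie in $\CC^+$. Define $\psi$ by $\psi(0)=-1/w_0$ and
\[
\psi(x)=\frac{\psi(y)}{\kappa p_{ji}-w_j}\qquad\text{if $x\in S_j$ has color $i$ and parent $y$.}
\]
For $j<N$, the sum of $\psi$ over the children of $x\in S_j$ is $\phi_{j+1}(w_{j+1})\psi(x)$. So by \eqref{recursion}, the value of $(H^N-z)\psi$ is $-\psi(y)+(\kappa p_{ji}-w_j)\psi(x)=0$ at each $x\neq0$, and it is $-w_0\psi(0)=1$ at the root. Thus $\psi=(H^N-z)^{-1}\delta_0$, and
\begin{equation}\label{product}
\|P_n(H^N-z)^{-1}\delta_0\|^2=\frac1{|w_0|^2}\prod_{j=1}^n\sum_{i=0,1}\frac1{|\kappa p_{ji}-w_j|^2}.
\end{equation}
The $w_j$ and the entries of $\psi$ are rational in $z$, so \eqref{product} persists for all but finitely many real $z=E$. There its right side equals $X_n^N(E)^2$.

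Now let $u(z)=\|P_n(H^N-z)^{-1}\delta_0\|^s$. As a positive power of the norm of a holomorphic function, $u$ is subharmonic on $\CC^+$. For $\tau>0$, the function $u(\cdot+i\tau)$ is continuous on the closed half-plane and tends to zero at infinity. It is therefore at most the Poisson integral of its boundary values. For real $\lambda$ we have $u(\lambda+i\tau)\le\sum_k|\lambda-E_k|^{-s}$, where the $E_k$ are the eigenvalues of $H^N$. Since $s<1$, dominated convergence allows us to let $\tau\downarrow0$, and we get
\[
u(E+i\epsilon)\le\frac1\pi\int_\RR\frac{\epsilon}{(\lambda-E)^2+\epsilon^2}\,X_n^N(\lambda)^s\,d\lambda .
\]
Taking expectations gives $\EE[u(z)]\le\sup_\lambda\EE[X_n^N(\lambda)^s]$. As $N\to\infty$, the uniformly bounded operators $H^N$, extended by zero, converge strongly to $H$, and so do their resolvents at $z$. Fatou's lemma and \eqref{sym} give the claim.
\end{proof}

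For the rest of this section and in the next one, we fix $E\in\RR$ and a realization of $Q_t$. We work in the real space $L^2(\RR)$, with norm $\|\cdot\|$, and define
\[
(Af)(w)=\int f(w+E-r)\,\nu(r)\,dr,\qquad
(V_jf)(w)=f(\phi_j(w))\sqrt{\phi_j'(w)},\qquad T_j=AV_j.
\]
As an average of translations, $A$ has norm at most one.

Let $J_j$ be the closed interval with endpoints $\kappa p_{j0}$ and $\kappa p_{j1}$. The function $\phi_j$ increases from $0$ to $+\infty$ on the left of $J_j$, and from $-\infty$ to $0$ on the right of $J_j$. It thus maps $\RR\setminus J_j$ bijectively onto $\RR\setminus\{0\}$. If $J_j$ is not a point, $\phi_j$ also maps its interior bijectively onto $\RR$. Write
\[
V_j=U_j+W_j,\qquad U_j=\one_{\RR\setminus J_j}V_j,\qquad W_j=\one_{J_j}V_j.
\]
The substitution $v=\phi_j(w)$ on each branch shows that
\begin{equation}\label{branches}
U_j\text{ is an isometry},\qquad\|W_j\|\le1,\qquad\|T_j\|\le\|V_j\|\le\sqrt2.
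\end{equation}

We will also use that any bounded probability density $\mu$ satisfies
\begin{equation}\label{apriori}
\int\frac{\mu(r)\,dr}{|w-r|^s}\le1+\frac{2\|\mu\|_\infty}{1-s}\qquad(w\in\RR,\ 0<s<1),
\end{equation}
as one sees by splitting the integral at $|w-r|=1$.

\begin{prop}\label{reduction}
For every $s\in(0,1)$ there is a $C=C(s,\nu,\nu_0)$ such that, for $N>n\ge1$,
\[
\EE\big[X_n^N(E)^s\big]\le C\,\|T_{n-1}\cdots T_1\|^s .
\]
Here the expectation is over $Q_r$, and the empty product is the identity.
\end{prop}

\begin{proof}
Let
\[
f_0(w)=\Big(\int\frac{\nu_0(r)\,dr}{|w+E-r|^s}\Big)^{1/s},\qquad f_j=T_jf_{j-1}.
\]
The function $f_0$ is bounded by \eqref{apriori}, and $f_0(w)\le(|w+E|-K)^{-1}$ for $|w+E|>K$. So $f_0\in L^2(\RR)$, and its norm does not depend on $E$. Integrating over $r_0$ and then applying Jensen's inequality, we find
\[
\EE\big[X_n^N(E)^s\big]
=\EE\Big[\Big(f_0(\phi_1(w_1))\prod_{j=1}^n\sqrt{\phi_j'(w_j)}\Big)^s\Big]
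\le\Big(\EE\Big[f_0(\phi_1(w_1))\prod_{j=1}^n\sqrt{\phi_j'(w_j)}\Big]\Big)^s.
\]
We evaluate the last expectation by integrating over $r_1,\dots,r_{n-1}$ in this order. At the $j$th step, the only factor that depends on $r_j$ is
\[
f_{j-1}(\phi_j(w_j))\sqrt{\phi_j'(w_j)}=(V_jf_{j-1})(w_j).
\]
By \eqref{recursion}, its average over $r_j$ is $f_j(\phi_{j+1}(w_{j+1}))$. After $n-1$ steps we are left with $\EE[(V_nf_{n-1})(w_n)]$. The Cauchy--Schwarz inequality in $r_n$ and \eqref{branches} bound this by
\[
\|\nu\|\,\|V_nf_{n-1}\|\le\sqrt2\,\|\nu\|\,\|f_0\|\,\|T_{n-1}\cdots T_1\|.\qedhere
\]
\end{proof}

\section{Proof of the key estimate}\label{seckey}

Define two constants, which depend only on $\nu$, by
\[
\gamma=\frac18\,\EE\Big[\Big(\frac{|r_1-r_2|}{4+|r_1-r_2|}\Big)^2\Big]\in\Big(0,\frac18\Big),
\qquad\theta=\sqrt{1-\frac{\gamma}{16}}<1.
\]

\begin{theorem}\label{key}
For $0\le\kappa\le1$ and all $j\ge1$,
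\[
\|T_{j+1}T_j\|\le\theta+3\|\nu\|\sqrt{2\kappa}.
\]
\end{theorem}

To measure how concentrated a function is, we use L\'evy's concentration function
\[
m(f)=\sup_{a\in\RR}\int_a^{a+4}f(w)^2\,dw.
\]

\begin{lemma}\label{average}
If $\|f\|\le1$, then $m(Af)\le m(f)$ and $\|Af\|^2\le1-\gamma\,m(f)^2$.
\end{lemma}

\begin{proof}
Put $f^r(w)=f(w+E-r)$, so that $Af=\EE[f^{r_1}]$. The first claim follows from $(Af)^2\le\EE[(f^{r_1})^2]$. For the second, the independence of $r_1$ and $r_2$ gives
\begin{equation}\label{variance}
\|f\|^2-\|Af\|^2=\tfrac12\,\EE\big[\|f^{r_1}-f^{r_2}\|^2\big]=\tfrac12\,\EE\big[\|f-f(\cdot+t)\|^2\big],
\end{equation}
where $t=|r_1-r_2|$. For every $a\in\RR$, the Cauchy--Schwarz inequality yields
\[
\int_a^{a+t}f(w)^2\,dw=\int_a^\infty\big(f(w)^2-f(w+t)^2\big)\,dw\le2\,\|f-f(\cdot+t)\|.
\]
An interval of length $4$ is covered by at most $(4+t)/t$ intervals of length $t>0$. Hence
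\[
\|f-f(\cdot+t)\|\ge\frac{t}{2(4+t)}\,m(f).
\]
Inserting this into \eqref{variance} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
We first show that
\begin{equation}\label{outer}
\|AU_jA\|\le\theta .
\end{equation}
Let $\|f\|\le1$ and $h=U_jAf$, so that $\|Ah\|\le\|h\|=\|Af\|\le1$. Since $J_j\subset[-1,1]$, the map $\phi_j$ is injective on $\{|w|>2\}$, and there $|\phi_j(w)|\le2/(|w|-1)<2$. The substitution $v=\phi_j(w)$ gives
\[
\int_{|w|>2}h(w)^2\,dw\le\int_{-2}^2(Af)(v)^2\,dv\le m(Af)\le m(f).
\]
Therefore $\|h\|^2\le m(f)+m(h)$. If $m(f)\ge1/4$, then Lemma~\ref{average} gives $\|Ah\|\le\|Af\|\le\theta$. If $m(h)\ge1/4$, the same lemma applied to $h$ gives $\|Ah\|\le\theta$. In the remaining case $\|Ah\|^2\le\|h\|^2\le1/2\le\theta^2$. This proves \eqref{outer}.

Next, $W_jf$ is supported in $J_j$, which has length at most $2\kappa$. By the inequalities of Young and Cauchy--Schwarz, and by \eqref{branches},
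\begin{equation}\label{inner}
\|AW_jf\|\le\|\nu\|\,\|W_jf\|_{L^1}\le\|\nu\|\sqrt{2\kappa}\,\|f\|.
\end{equation}
Finally,
\[
T_{j+1}T_j=(AU_{j+1}A)U_j+(AU_{j+1})(AW_j)+(AW_{j+1})T_j.
\]
By \eqref{branches}, \eqref{outer} and \eqref{inner}, this has norm at most $\theta+(1+\sqrt2)\|\nu\|\sqrt{2\kappa}$.
\end{proof}

\section{Proof of Theorem \ref{mainthm} and Theorem \ref{largethm}}\label{secend}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Set
\begin{equation}\label{constants}
\kappa_0=\min\Big\{1,\ \frac{(1-\theta)^2}{72\,\|\nu\|^2}\Big\},\qquad\ell=\sqrt{\frac2{1+\theta}}>1.
\end{equation}
For $\kappa\le\kappa_0$, Theorem~\ref{key} gives $\|T_{j+1}T_j\|\le(1+\theta)/2=\ell^{-2}$. Grouping the factors in pairs, and using \eqref{branches} if one is left over, we obtain
\[
\|T_{n-1}\cdots T_1\|\le\sqrt2\,\ell^{2-n}\qquad(n\ge1).
\]
By Proposition~\ref{reduction}, $\EE[X_n^N(E)^s]\le C\ell^{-sn}$ for $n\ge1$. For $n=0$ the same bound follows from \eqref{apriori}. The constant is uniform in $N$, $E$, $\kappa$ and $Q_t$. We average over $Q_t$ and apply Lemma~\ref{real}.
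\end{proof}

\begin{proof}[Proof of Theorem~\ref{largethm}]
Take $s=1/2$ and $\beta=2+4\|\sigma_0\|_\infty+4\|\sigma_1\|_\infty$. We have
\[
\phi_j'(w)^{1/4}\le\kappa^{-1/2}\sum_{i=0,1}|p_{ji}-w/\kappa|^{-1/2}.
\]
By \eqref{apriori}, the average of this over $p_j$ is at most $\beta/\sqrt\kappa$ for every real $w$. Recall that $w_j$ does not depend on $p_1,\dots,p_j$. Integrating over $r_0,p_1,\dots,p_n$ in this order, we get
\[
\EE\big[X_n^N(E)^{1/2}\big]\le\big(1+4\|\nu_0\|_\infty\big)\big(\beta/\sqrt\kappa\big)^n .
\]
For $\kappa\ge\kappa_1:=4\beta^2$, Lemma~\ref{real} now gives \eqref{fm} with $s=1/2$ and $\ell=4$.

The same argument applies to each $H_x$. Indeed, for $x\ne0$ the potential at its root is of the form $r_m+\kappa p_{mi}$, which has a bounded density of compact support and is independent of the later spheres. Lemmas~\ref{root} and~\ref{forward} complete the proof.
\end{proof}

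\end{document}
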